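# Nilpotent curvatures of $q$-difference equations

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $q$ be transcendental over $\mathbb Q$ and consider a linear $q$-difference system
$$Y(qx)=A(x)Y(x)\tag{1}$$
with rational coefficients. The specialization of $A_n(x)=A(q^{n-1}x)\cdots A(qx)A(x)$ at a primitive $n$-th root of unity is called a curvature of (1). Di Vizio and Hardouin [DVH, Theorems 1 and 4.2], following [DV02], proved the $q$-analogue of the Grothendieck conjecture: (1) has a full set of rational solutions if and only if almost all its curvatures are the identity.

In this paper we retain only the characteristic polynomials of the curvatures. Here is the simplest case of our main result.

**Theorem 1.** *Let $A\in\mathrm{GL}_\nu(\mathbb Q(q,x))$. Almost all curvatures of (1) are unipotent if and only if (1) is equivalent, over $\mathbb Q(q,x)$, to a triangular system with ones on the diagonal.*

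The hypothesis is the analogue of global nilpotence [Kat70]. Globally nilpotent differential equations include all Picard–Fuchs equations, and their classification is the subject of the Bombieri–Dwork conjecture. Theorem 1 solves the corresponding problem for $q$-difference equations with $q$ transcendental. As far as we know, the earlier consequences of this hypothesis concern only regularity and exponents at $0$ and $\infty$; see [DV02, §6.2], [DV09] and [DVH, §4.2].

By [DVH, Theorem 4], the curvatures generate the intrinsic Galois group. This does not give Theorem 1: unipotent elements can generate a simple group, and the curvatures need not be Zariski dense in the group that they generate (Example 9.2).

### Description of the main results

Let $k$ be a field of characteristic zero, $K$ a finite extension of $k(q)$, and $\mathcal M$ a $q$-difference module of rank $\nu$ over $K(x)$, with associated system (1). We call $\mathcal M$ *unipotent* if it is an iterated extension of trivial modules.

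Let $U=U(\mathcal M)$ be the set of integers $n\ge1$ such that, at every place of $K/k$ where $q$ has order $n$, the matrix $A$ has invertible reduction and $A_n$ has unipotent reduction. Define $Z=Z(\mathcal M)$ in the same way, requiring the reduction of $A_n$ to be the identity. A change of basis alters these sets by finitely many elements.

A *divisibility class* is a set $D(m,g)=\{n\ge 1:\gcd(n,m)=g\}$, where $g\mid m$.

**Theorem 2.** *The module $\mathcal M$ is unipotent if and only if $U$ has positive upper density in every divisibility class. It is trivial if and only if $Z$ has positive upper density in every divisibility class.*

No class can be omitted (Example 9.1). The second assertion contains [DVH, Theorem 4.2] in characteristic zero, and our proof does not use that theorem. We pass from "almost all" to "positive density" by means of a statement of Skolem–Mahler–Lech type.

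**Theorem 3.** *For every $\mathcal M$ there is an integer $m$ such that, in each residue class modulo $m$, the set $U$ is either cofinite or of density zero.*

We say that $\mathcal M$ has *cyclotomic singularities* if, in some basis, the poles of $A^{\pm1}$ other than $0,\infty$ lie in $\mu_\infty q^{\mathbb Q}$, where $\mu_\infty$ is the group of roots of unity. For these modules we obtain the exact condition.

**Theorem 4.** *For a set $S$ of positive integers the following are equivalent:*

1. *$S$ meets every divisibility class;*
2. *every module with cyclotomic singularities for which $S\smallsetminus U$ is finite is unipotent;*
3. *every module with cyclotomic singularities for which $S\smallsetminus Z$ is finite is trivial.*

We have not proved Theorem 4 for arbitrary singularities. It would follow if "of density zero" could be replaced by "finite" in Theorem 3. Our method does not apply to algebraic $q$, and the results are false in positive characteristic (Example 9.4).

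### The method

Put $q=e^{2\pi i\tau}$. For small $\tau$ we construct a dual difference system with parameter $-1/\tau$ and the same connection matrix. Unipotence of the curvatures passes to the dual system. It also makes the traces built from the connection matrix rigid, so that $\mathrm{SL}_2(\mathbb Z)$ permutes finitely many of them. They are then constant, because there is no non-constant modular form of weight $\le0$.

The use of solutions on strips goes back to Birkhoff, and our dual system is a version of Krichever's local monodromy [Kri04]. The behaviour of the connection matrix as $q\to1$ was studied by Sauloy [Sau00]. Its modularity was established for $q$-hypergeometric and related equations by Garoufalidis and Wheeler [GW22].

We write $\mathbf e(z)=e^{2\pi iz}$, and $\mathbb H$ denotes the upper half-plane.

# Part 1. Preliminaries

## 1. Generalities on curvatures

A unipotent module has a unitriangular matrix, so $U$ is cofinite. Likewise $Z$ is cofinite for a trivial module. Only the converse implications need proof. Up to finite sets, $U$ and $Z$ can only grow on passing to a subquotient. Each divisibility class contains infinitely many disjoint classes, so a set that meets every class meets each of them infinitely often.

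### 1.1. The base field

We may assume that $k$ is finitely generated. Then $K$ is finite over $k_0(q)$, with $k_0$ purely transcendental over $\mathbb Q$. Over a Galois closure, the restriction of scalars of $\mathcal M$ to $k_0(q,x)$ becomes the direct sum of the conjugates of $\mathcal M$. Horizontal vectors commute with extension of the constants [DVH, Proposition 1.4]. Hence restriction of scalars preserves all our hypotheses and conclusions, and we assume from now on that
$$K=k(q),\qquad k=\mathbb Q(t_1,\dots,t_r)\subset\mathbb C,$$
with the $t_i$ algebraically independent. We write $A=A(q,x)$. The conditions $n\in U$ and $n\in Z$ can now be tested at any one primitive $n$-th root of unity.

### 1.2. Regularity and exponents

The following is a form of Katz's cyclic vector argument [Kat70].

**Lemma 1.1.** *Let $F$ be a field with an ultrametric absolute value and an isometric automorphism of order $n$. Consider a difference module of rank $\nu$ over $F$ whose operator $\Sigma$ has unipotent $n$-th power. If $P=T^\nu+a_1T^{\nu-1}+\dots+a_\nu$ annihilates a cyclic vector $v$, then $|a_i|\le1$ and $|a_\nu|=1$. Thus the cyclic basis spans a lattice stable under $\Sigma^{\pm1}$.*

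*Proof.* In the twisted polynomial ring write $T^l=Q_lP+R_l$, with $\deg R_l<\nu$. The vectors $\Sigma^lv$ are bounded, so the $R_l$ are bounded. Suppose that $\rho=\max|a_i|^{1/i}>1$, and give $T$ the norm $\rho$. Then $P$ has at least two terms of maximal norm, and hence so has $Q_lP$. But $T^l-R_l$ has only one such term for large $l$. Therefore $\rho\le1$. Finally, $\det\Sigma^n=1$ gives $|a_\nu|=1$. ∎

We use the theorem of Ihara, Serre and Tate [Lan83, Chapter 8, Theorem 6.1] in the following form. If an algebraic function $\alpha$ of $q$ takes a value in $\mu_\infty$ at infinitely many points where $q\in\mu_\infty$, then $\alpha\in\mu_\infty q^{\mathbb Q}$.

**Proposition 1.2.** *Suppose that $U$ is infinite. After a change of basis that is regular and invertible outside $0,1,\infty$, the matrix $A$ is regular and invertible at $x=0$ and $x=\infty$, with eigenvalues in $\mu_\infty q^{\mathbb Q}$ there. For large $n$, the unipotence of $A_n(\mathbf e(1/n),0)$ is a periodic condition on $n$. If $U$ is cofinite, we may take $A(q,0)$ and $A(q,\infty)$ to be unipotent.*

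*Proof.* Choose a cyclic vector. At almost all roots of unity it remains cyclic, and the coefficients of its equation keep their orders at $x=0$ and $x=\infty$. Lemma 1.1 therefore gives stable lattices at these two points. Together with the given basis on $\mathbb G_m$, they define a vector bundle on $\mathbb P^1_K$. We trivialize it outside $x=1$.

By the theorem just quoted, each eigenvalue at $0$ or $\infty$ is $\xi q^s$, with $\xi\in\mu_\infty$ and $s\in\mathbb Q$. At $q=\mathbf e(1/n)$ its $n$-th power is $\xi^n\mathbf e(s)$, which is periodic in $n$. If this is $1$ for all large $n$, the eigenvalue lies in $q^{\mathbb Z}$. Shearing the lattice [DVH, §2.1] then makes it equal to $1$. ∎

### 1.3. Descent of the order

**Lemma 1.3.** *If $A$ has invertible reduction at the primitive $d$-th roots of unity and $dp\in U$ for infinitely many primes $p$, then $d\in U$.*

*Proof.* Let $\zeta_d,\zeta_p$ be primitive roots of unity of orders $d,p$. For large $p$ we have $A_{dp}(\zeta_d\zeta_p,x)\equiv A_d(\zeta_d,x)^p$ modulo a prime above $p$. In characteristic $p$, a matrix with unipotent $p$-th power is unipotent. So $A_d(\zeta_d,x)$ is unipotent modulo infinitely many primes. ∎

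## 2. The connection matrix

Let $\tau\in\mathbb H$, $q=\mathbf e(\tau)$, and $A\in\mathrm{GL}_\nu(\mathbb C(x))$. Suppose that $A(0)=e^{N_0}$ and $A(\infty)=e^{N_\infty}$, with $N_0,N_\infty$ nilpotent. The powers of $A(0)$ and $A(\infty)$ grow polynomially, so the limits
$$F_0(x)=\lim_{l\to\infty}A_l(x)^{-1}A(0)^l,\qquad F_\infty(x)=\lim_{l\to\infty}A_l(q^{-l}x)A(\infty)^{-l}\tag{2.1}$$
exist and are invertible outside the $q$-orbits of the poles of $A^{\pm1}$. The convergence is locally uniform, also with respect to holomorphic parameters. For $\bullet\in\{0,\infty\}$, the matrix $F_\bullet$ is meromorphic on $\mathbb C^*$. It is the unique solution of
$$F_\bullet(qx)A(\bullet)=A(x)F_\bullet(x)$$
that is holomorphic at $\bullet$ with value $1$.

Put $Q=F_\infty^{-1}F_0$. Then $Q(qx)=e^{N_\infty}Q(x)e^{-N_0}$, so
$$P(\alpha,\beta)=e^{-\alpha N_\infty}\,Q(\mathbf e(\alpha\tau+\beta))\,e^{\alpha N_0}$$
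is a function on $\mathbb R^2/\mathbb Z^2$ minus finitely many points.

**Definition 2.1.** A *word* is a product of factors $P(y)^{-1}P(y')$, which have weight $0$, and factors $N_0$ or $P(y)^{-1}N_\infty P(y')$, which have weight $1$. Weights add. The system has *unipotent monodromy* if every word of weight $0$ has trace $\nu$ and every word of positive weight has trace $0$.

Expanding the exponentials, we see that a word in $P$ and the corresponding word in $Q$ differ by a linear combination of words of higher weight. Hence $P$ may be replaced by $Q$ in the definition. Traces of words are invariant under changes of basis that are regular and invertible at $0$ and $\infty$.

**Lemma 2.2.** *A system with unipotent monodromy has a non-zero rational solution.*

*Proof.* Consider the non-unital algebra generated by $N_0$ and the matrices $Q(x)^{-1}Q(x')-1$. All its elements have trace zero, so it is nilpotent and annihilates a vector $v\ne0$. Then $v'=Q(x)v$ is independent of $x$. Thus $F_0v=F_\infty v'$ is meromorphic on $\mathbb P^1$. It is a solution because $A(0)v=v$. ∎

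## 3. Exponential sums with slow coefficients

A *wide sector* is a domain $\Omega=\{|w|>R,\ |\arg w-\phi|<\theta\}$, with $|\phi|<\pi/2<\theta<\pi$. A holomorphic function on $\Omega$ is *slow* if it is $O(\exp|w|^s)$ for some $s<1$. Slow functions form a ring. Up to shrinking $\Omega$, they are preserved by the substitutions $w\mapsto aw+b$ with $a>0$.

**Lemma 3.1.** *Let $g_1,\dots,g_l$ be non-zero slow functions on $\Omega$, let $\beta_1,\dots,\beta_l\in\mathbb C^*$ be distinct, and put $f(n)=\sum_i g_i(n)\beta_i^n$. Then $f(n)\neq0$ for infinitely many positive integers $n$. If no ratio $\beta_i/\beta_j$ with $i\ne j$ is a root of unity, the zeros of $f$ have density zero.*

*Proof.* Choose a sector $\Omega'\subset\Omega$ of direction $\phi$ and opening $\pi/\rho$, where $\rho<1$ exceeds the growth exponent $s>0$ of all the $g_i$. For large $C$, the functions $g_i(w)\exp(-C(e^{-i\phi}w)^s)$ are bounded on $\Omega'$. So the $g_i$ are quotients of bounded holomorphic functions. By the Blaschke condition, the zeros of $g_i$ on a ray $w_0+\mathbb R_{\ge0}\subset\Omega'$ satisfy $\sum|w|^{-\rho}<\infty$. This settles the case $l=1$.

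We prove both assertions by induction on $l$. Suppose that the zero set is cofinite, respectively of positive upper density. Then the set of $n$ with $f(n)=f(n+j)=0$ has the same property for $j=1$, respectively for some $j\ge1$. The combination
$$g_1(n+j)\beta_1^jf(n)-g_1(n)f(n+j)$$
does not involve $\beta_1^n$, so all its coefficients vanish identically, by induction. Hence $G=g_2/g_1$ satisfies $G(w+j)=\gamma G(w)$, with $\gamma=(\beta_1/\beta_2)^j\ne1$.

A zero or a pole of $G$ in $\Omega'$ would give an arithmetic progression of zeros of $g_2$ or $g_1$, which we have excluded. So $G$ extends to $e^\Lambda$, with $\Lambda$ entire and $\Lambda(w+j)-\Lambda(w)$ constant. Since $G$ is a quotient of bounded functions on $\Omega'$, the function $\operatorname{Re}\Lambda$ is a difference of positive harmonic functions there. By Harnack's inequality it is $O(|w|^\rho)$ on a half-plane of direction $\phi$. The functional equation then gives $\operatorname{Re}\Lambda=O(1+|w|)$ on $\mathbb C$, so $\Lambda$ is affine. The bound on the half-plane forces $\Lambda$ to be constant, contradicting $\gamma\ne1$. ∎

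# Part 2. The dual system

## 4. Construction and first properties

### 4.1. Statement

A *germ* is a family of matrices $A(h;x)$, for $h$ near $0$, such that $A(0;x)$ is unipotent and
$$A(h;x)^{\pm1}=\frac{R^\pm(h;x)}{\prod_{i\in I}(1-x/a_i(h))}.$$
Here $I$ is finite, the $a_i$ are holomorphic and do not vanish, and the $R^\pm$ are polynomials in $x$ of degree at most $|I|$, holomorphic in $h$. We regard a germ as a system with $q=\mathbf e(h)$, or as the equation
$$Y(z+h)=A(h;\mathbf e(z))Y(z).\tag{4.1}$$

Given a tuple $B=(B_1,\dots,B_s)$ of rational matrices and $\theta=(\theta_0,\dots,\theta_s)\in\mathbb C^{s+1}$, we denote by $B[\theta]$ the system with $q=\mathbf e(\theta_0)$ and matrix
$$B_s(\mathbf e(\theta_s)x)\cdots B_1(\mathbf e(\theta_1)x).$$

**Proposition 4.1.** *To a germ one can attach a vector $c=(1,c_1,\dots,c_s)$, a wide sector $\Omega$ and tuples $B(w)=(B_j(w;x))_{1\le j\le s}$, for $w\in\Omega$, with the following properties. We put $h=1/w$ and call $\tilde A=B(w)[-wc]$ the dual system.*

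1. *The $\mathbf e(c_j)$ are the distinct elements of $\{1\}\cup\{a_i(0):i\in I\}$, and $c_s=1$. There is a real linear form $\ell:\mathbb C\to\mathbb R$ with $0<\ell(c_1)<\dots<\ell(c_s)=1$.*
2. *Put $b_i=(a_i(h)/a_i(0))^{1/h}$ and $D_j=\prod_{i:\,a_i(0)=\mathbf e(c_j)}(1-x/b_i)$. Then $D_j$ and $D_jB_j^{\pm1}$ are polynomials in $x$ of degree at most $\deg D_j$, whose coefficients are slow functions of $w$.*
3. *If $w=n/M$ with $n,M$ positive integers, then $A_n(h;x)$ is unipotent if and only if the iterate $\tilde A_M$ is.*
4. *If $h\in\mathbb H$ and $A(h;0),A(h;\infty)$ are unipotent, then so are $\tilde A(0),\tilde A(\infty)$. Moreover, there are invertible matrices $\Gamma_0,\Gamma_\infty$ such that*
$$\tilde N_\bullet=h^{-1}\Gamma_\bullet^{-1}N_\bullet\Gamma_\bullet,\qquad \tilde P(-\beta,\alpha)=\Gamma_\infty^{-1}P(\alpha,\beta)\Gamma_0 .$$
*In particular, $A$ has unipotent monodromy if and only if $\tilde A$ has.*

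### 4.2. Solutions on a strip

**Lemma 4.2.** *For $0<\eta<\pi/2$ there are $C,\varepsilon_0>0$ with the following property. Let $|u|=1$, $\eta\le\arg u\le\pi-\eta$, and $\Pi=\{a+bu: a,b\in\mathbb R,\ |a|<1\}$. If $E$ is a holomorphic matrix on $\Pi$ with $\|E\|\le\varepsilon\le\varepsilon_0$, then*
$$Y(\xi+1)=(1+E(\xi))Y(\xi),\qquad Y(0)=1,$$
*has a holomorphic solution on $\Pi$ with $\|Y^{\pm1}\|\le2e^{C\varepsilon|\xi|}$. It is the only holomorphic solution that is $O(e^{|\xi|\sin\eta})$, and it depends holomorphically on parameters when $E$ does.*

*Proof.* We shall use the following observation.

(∗) A $1$-periodic function that is holomorphic and $O(e^{\delta|\xi|})$ near an end of $\Pi$, with $\delta<2\pi\sin\eta$, is a holomorphic function of $\mathbf e(\xi)$ at the corresponding point $0$ or $\infty$.

For $0<\delta\le\sin\eta$, consider the Banach space of holomorphic matrices on $\Pi$ with norm $\sup\|f\|e^{-\delta|\xi|}$. If $\xi=a+bu$ and $-1<a_0<0$ satisfy $a_0<a<a_0+1$, put
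$$Tf(\xi)=\frac1{2i}\int_{a_0+\mathbb Ru}f(t)\big(\cot\pi(t-\xi)-\cot\pi t\big)\,dt .$$
This is independent of $a_0$, and $Tf(0)=0$. The residue theorem gives $Tf(\xi+1)-Tf(\xi)=f(\xi)$.

For $|a|\le1/2$, one of the choices $a_0=-1/4$, $a_0=-3/4$ keeps the contour away from the poles. The kernel is then $O(\min(1,e^{-2\pi(|\operatorname{Im}t|-|\operatorname{Im}\xi|)}))$. Using the difference equation on the rest of $\Pi$, we obtain $\|T\|\le C_1/\delta$, where $C_1$ depends only on $\eta$.

For $\delta=2C_1\varepsilon$ the equation $Y=1+T(EY)$ is therefore solved by a Neumann series of norm at most $2$. In the same way we solve $Y^*(\xi+1)=Y^*(\xi)(1+E)^{-1}$ with $Y^*(0)=1$. By (∗) and Liouville's theorem, the periodic matrix $Y^*Y$ equals $1$. The same argument proves uniqueness. ∎

### 4.3. Proof of Proposition 4.1

The letter $C$ denotes constants independent of $h$.

*Step 1. Shearing.* Let $\mathcal S$ be the set of $z$ with $\mathbf e(z)\in\{1\}\cup\{a_i(0)\}$. Every singular point of (4.1) is within $O(|h|)$ of $\mathcal S$.

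The ring $\mathbb C[1/(x-1)]$ is principal, so some $H\in\mathrm{GL}_\nu(\mathbb C[1/(x-1)])$ makes $H^{-1}A(0;x)H$ upper unitriangular. Put $\Delta=\operatorname{diag}(h^{i/\nu})_{1\le i\le\nu}$ and $Y=H(\mathbf e(z))\Delta Y'$. Conjugation by $\Delta$ multiplies the $(i,j)$ entry by $h^{(j-i)/\nu}$. Hence, for some $r\ge1$, the matrix $A'$ of the equation for $Y'$ satisfies
$$\|A'^{\pm1}-1\|\le C|h|^{1/\nu}\rho^{-r}\qquad\text{if }\operatorname{dist}(z,\mathcal S)\ge\rho,\quad C|h|\le\rho\le1.\tag{4.2}$$

*Step 2. Solutions between the singular points.* Choose a unit vector $v$ close to $i$ that is not parallel to the difference of two distinct points of $\mathcal S$. Define $\ell$ by $\ell(1)=1$ and $\ell(v)=0$. Number the points of $\mathcal S$ as $c_j$, $j\in\mathbb Z$, by increasing $\ell$, with $c_0=0$. Then $c_{j+s}=c_j+1$, which gives (1).

Choose real numbers $z_j$ with $\ell(c_j)<z_j<\ell(c_{j+1})$ and $z_{j+s}=z_j+1$. The set $\mathcal S$ lies in a horizontal band. So, for small $\eta$, the lines through $z_j$ whose direction $v'$ makes an angle at most $3\eta$ with $v$ stay at a fixed positive distance from $\mathcal S$.

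Define $\Omega$ by $|w|>R$ and $|\arg(ih/v)|<\pi/2+\eta$, with $R$ large. For every $w\in\Omega$, one of these directions satisfies $\eta<\arg(v'/h)<\pi-\eta$. Apply Lemma 4.2 with $\xi=(z-z_j)/h$ and $\varepsilon=C|h|^{1/\nu}$. It gives a solution $Y_j'$ on a strip around $z_j+\mathbb Rv'$, which extends meromorphically to $\mathbb C$ through the equation.

This solution does not depend on $v'$. Indeed, a point $z$ of the strip for a second such direction is reached from the first strip in $O(1+|z-z_j|/|h|)$ steps $\pm h$, all at a fixed distance from $\mathcal S$. By (4.2), $Y_j'$ satisfies the uniqueness condition of Lemma 4.2 on the second strip. Keeping $u$ locally constant, we conclude that $Y_j'$ is holomorphic in $w\in\Omega$.

Put $Y_j=H\Delta Y_j'$. It solves (4.1), it is holomorphic and invertible on its strip, and $Y_{j+s}(z+1)=Y_j(z)$.

*Step 3. The matrices $B_j$.* The matrix $Y_j^{-1}Y_{j-1}$ is $h$-periodic, so we may write it as $B_j(w;\mathbf e((z-c_j)/h))$. If $z$ is in the strip of index $j-1$ and $z+lh$ is in the strip of index $j$, then $0<l=O(1/|h|)$ and
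$$(Y_j^{-1}Y_{j-1})(z)=Y_j(z+lh)^{-1}\,A_l(h;\mathbf e(z))\,Y_{j-1}(z).\tag{4.3}$$
The only singular points between the two strips are those close to $c_j$, and the sequence $z,z+h,\dots$ meets each of them at most once. Hence $D_jB_j^{\pm1}$ is holomorphic on $\mathbb C^*$. By (4.3) and (∗), $B_j^{\pm1}$ is holomorphic at $0$ and $\infty$. So $D_jB_j^{\pm1}$ is a polynomial of the stated degree. The $b_i^{\pm1}$ are holomorphic at $h=0$.

To bound the coefficients, take $\rho=|h|^{1/(\nu(r+1))}$ and let $z$ lie on the line $c_j+i\rho h/|h|+\mathbb Rh$. Use (4.3) with $Y'$ and $A'$ in place of $Y$ and $A$. The points $z$ and $z+lh$ are bounded, so the two outer factors have norm at most $2\exp(C|h|^{1/\nu-1})$. By (4.2), the middle factor has norm at most
$$\exp(C|h|^{1/\nu-1}\rho^{-r})=\exp(C\rho/|h|).$$
The same bounds hold for the inverses. Thus $\|B_j^{\pm1}\|\le\exp(C\rho/|h|)$ on the circle $|x|=e^{-2\pi\rho/|h|}$. Cauchy's inequalities now give (2).

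*Step 4. Curvatures.* Since $Y_s(z)=Y_0(z-1)$, multiplying the $B_j$ gives
$$Y_0(z-1)^{-1}=\tilde A(\mathbf e(z/h))\,Y_0(z)^{-1}.\tag{4.4}$$
If $nh=M$, it follows that $\tilde A_M(\mathbf e(z/h))=Y_0(z-M)^{-1}Y_0(z)$. On the other hand, $A_n(h;\mathbf e(z))=Y_0(z)Y_0(z-M)^{-1}$. These two matrices are conjugate, which proves (3).

*Step 5. Connection matrices.* Under the hypotheses of (4), the matrix $Y_0(z)^{-1}F_\bullet(\mathbf e(z))e^{zN_\bullet/h}$ is $h$-periodic. By (∗), as a function of $\mathbf e(z/h)$ it is holomorphic and invertible at $\bullet$. Call its value there $\Gamma_\bullet^{-1}$, and put
$$\tilde F_\bullet(\mathbf e(z/h))=Y_0(z)^{-1}F_\bullet(\mathbf e(z))\,e^{zN_\bullet/h}\,\Gamma_\bullet .$$
By (4.4) we have $\tilde F_\bullet(\mathbf e(-w)x)\,\Gamma_\bullet^{-1}e^{N_\bullet/h}\Gamma_\bullet=\tilde A(x)\tilde F_\bullet(x)$. This gives the formula for $\tilde N_\bullet$, and shows that $\tilde F_\bullet$ is the matrix (2.1) of the dual system. Therefore
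$$\tilde Q(\mathbf e(z/h))=\Gamma_\infty^{-1}e^{-zN_\infty/h}\,Q(\mathbf e(z))\,e^{zN_0/h}\Gamma_0.$$
If $z=\alpha h+\beta$, then $z/h=(-\beta)(-1/h)+\alpha$, and the formula for $\tilde P$ follows. ∎

### 4.4. Transfer of nilpotence

Fix $M\ge1$. By Proposition 4.1(2), after clearing denominators, the unipotence of the $M$-th iterate of $B(w)[\theta]$ is expressed by finitely many equations
$$\sum_{\lambda\in\mathbb Z^{s+1}}g_\lambda(w)\,\mathbf e(\lambda\cdot\theta)=0,\tag{4.5}$$
where the sums are finite and the $g_\lambda$ are slow.

We call a germ *nilpotent* if, for each $M\geq1$, the matrix $A_n(M/n;x)$ is unipotent for all large $n$. Let $W$ be the smallest linear subspace of $\mathbb C^{s+1}$ that is defined over $\mathbb Q$ and contains $c$.

**Corollary 4.3.** *Suppose that the germ is nilpotent. Then the $M$-th iterate of $B(w)[\theta]$ is unipotent for every $w\in\Omega$, every $M\ge 1$ and every $\theta\in W$ with $M\theta_0\in\mathbb Z$.*

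*Proof.* Put $\beta_\lambda=\mathbf e(-\lambda\cdot c/M)$. By Proposition 4.1(3), each equation (4.5) gives $\sum_\lambda g_\lambda(n/M)\beta_\lambda^n=0$ for all large $n$. By Lemma 3.1, the sum $\sum_{\beta_\lambda=\beta}g_\lambda$ vanishes identically for each $\beta$.

If $\beta_\lambda=\beta_{\lambda'}$, then $(\lambda-\lambda')\cdot c=lM$ with $l\in\mathbb Z$. Hence $(\lambda-\lambda')\cdot\theta=lM\theta_0$ on all of $W$. So $\mathbf e(\lambda\cdot\theta)=\mathbf e(\lambda'\cdot\theta)$ when $M\theta_0\in\mathbb Z$, and (4.5) holds. ∎

# Part 3. Unipotence of $q$-difference modules

## 5. The case of almost all curvatures

**Theorem 5.1.** *If $U(\mathcal M)$ is cofinite, then $\mathcal M$ is unipotent.*

This includes Theorem 1. The proof reduces the problem to the following families of systems.

**Definition 5.2.** A *model* is a family $B[\tau c]$, $\tau\in\mathbb C$, such that:

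- the vector $c=(1,c_1,\dots,c_s)$ is rational;
- the matrices $B_j\in\mathrm{GL}_\nu(\mathbb C(x))$ are independent of $\tau$, and are regular and invertible at $0$ and $\infty$;
- the $M$-th iterate is unipotent whenever $M\tau\in\mathbb Z$.

We denote by $\mathcal X_{m,r}$ the set of models with $s=m$ and $c_j=j/m$ for which all the matrices $(1-x^m)^rB_j^{\pm1}$ are polynomials. Here $m,r\geq 1$.

Near $\tau=0$ a model is a nilpotent germ. Its values at $x=0$ and $x=\infty$ are unipotent and independent of $\tau$. The set $\mathcal X_{m,r}$ is an affine algebraic set, with the coefficients of the polynomials $(1-x^m)^rB_j^{\pm1}$ as coordinates.

For $B\in\mathcal X_{m,r}$, the matrix $P$ is defined outside the $m$-torsion of $\mathbb R^2/\mathbb Z^2$. A word with fixed arguments outside this set has a trace $f_B(\tau)$, which is holomorphic on $\mathbb H$.

*Proof of Theorem 5.1.*

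*Step 1. The function $f_B$ is the same for all $B$ in an irreducible component of $\mathcal X_{m,r}$.*

Any two points of a component lie on an irreducible curve. So let $B$ be parametrized by a smooth irreducible affine curve, with function field $L$. Let $b$ be one of its points at infinity, and let $t\in L$ be a uniformizer at $b$.

Regard $q^{1/m}$ as an indeterminate and choose a cyclic vector over $L(q^{1/m},x)$. Extend the valuation at $b$ to this field by the Gauss norm. For all but finitely many complex values of $q^{1/m}$, the vector remains cyclic and the coefficients of its equation keep their norms. We may compute these norms at a root of unity, where Lemma 1.1 applies. Hence, for all but finitely many values of $q^{1/m}$, there is a stable lattice $\Lambda\subset L(x)^\nu$ for the Gauss norm. Fix such a value with $0<|q|<1$.

The lattice $\Lambda$ has a basis forming a matrix in $\mathrm{GL}_\nu(L[1/(x-1)])$. To see this, assume that $\Lambda$ lies in the standard lattice $\Lambda_0$, and put $\Lambda_i=\Lambda+t^i\Lambda_0$. Then $\Lambda_{i+1}$ is the inverse image of a subspace of $\Lambda_i/t\Lambda_i\simeq\mathbb C(x)^\nu$. An element of $\mathrm{GL}_\nu(\mathbb C[1/(x-1)])$ turns this subspace into a coordinate subspace. Multiplying the remaining basis vectors by $t$ gives a basis of $\Lambda_{i+1}$. Finally, $\Lambda_i=\Lambda$ for large $i$.

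In this basis, the matrix of the system and its inverse have their poles in the fixed set $\mu_mq^{\mathbb Z/m}$, and their coefficients are regular at $b$. The traces of words are unchanged. So $f_B(\tau)$ is holomorphic at $b$. Being holomorphic on the complete curve, it is constant there. The excluded values of $\tau$ follow by continuity.

*Step 2. The models in $\mathcal X_{m,r}$ have unipotent monodromy for every $\tau\in\mathbb H$.*

Fix the shape of a word, of weight $\kappa$, and a multiple $m'$ of $m$. Let $\mathcal F$ be the set of all the functions $f_B$, where $B\in\mathcal X_{m,r}$ and the arguments of the word are $m'$-torsion but not $m$-torsion points. By Step 1, $\mathcal F$ is finite. We claim that every $f=f_B\in\mathcal F$ has three properties.

(a) *The function $f(\tau+1)$ belongs to $\mathcal F$.* Replacing $\tau$ by $\tau+1$ amounts to replacing $B_j(x)$ by $B_j(\mathbf e(j/m)x)$, and $(\alpha,\beta)$ by $(\alpha,\alpha+\beta)$.

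(b) *There is $\tilde f\in\mathcal F$ with $\tilde f(-1/\tau)=\tau^{-\kappa}f(\tau)$.* Apply Proposition 4.1 to the model, with the denominator $\prod_{j=1}^m(1-q^jx^m)^r$. It gives $c_j=j/m$ and $D_j=(1-x^m)^r$. By Corollary 4.3, every tuple $B(w)$ belongs to $\mathcal X_{m,r}$. Proposition 4.1(4) therefore gives the identity at each $\tau$ of an open subset of $\mathbb H$, with $\tilde f$ depending on $\tau$. Since $\mathcal F$ is finite, one $\tilde f$ serves for uncountably many $\tau$, and hence for all $\tau$.

(c) *The function $f$ has a limit as $\operatorname{Im}\tau\to\infty$.* Let $x=\mathbf e(\alpha\tau+\beta)$ with $0\le\alpha<1$. By (2.1), both $F_0(q^3x)$ and $F_\infty(q^{-3}x)$ tend to $1$. We have
$$Q(x)=A(\infty)^3F_\infty(q^{-3}x)^{-1}A_6(q^{-3}x)^{-1}F_0(q^3x)A(0)^3.$$
Each factor $B_j(q^{l+j/m}x)$ of $A_6$ tends to $B_j(0)$, $B_j(\infty)$ or $B_j(\mathbf e(\beta))$. The last case occurs only when $m\alpha\in\mathbb Z$, and then $m\beta\notin\mathbb Z$. So $Q(x)$ has an invertible limit. Note that this limit is the same for all $(\alpha,\beta)$ with $0<\alpha<1/m$.

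The operations in (a) and (b) are injective, so they permute $\mathcal F$. The $j$-th elementary symmetric function of the $f^2$, for $f\in\mathcal F$, is thus a holomorphic modular form of weight $-2j\kappa$ for $\mathrm{SL}_2(\mathbb Z)$. Consequently every $f\in\mathcal F$ is constant, and is zero if $\kappa>0$.

Now take rational arguments with $0<\alpha<1/m$. Words of positive weight have trace zero, so a word of weight $0$ has the same trace as the corresponding word in $Q$. This trace is constant in $\tau$, and it tends to $\nu$ by (c). For fixed $\tau$, the points $\mathbf e(\alpha\tau+\beta)$ in question are dense in an annulus. Analytic continuation in the arguments of $Q$ completes the step.

*Step 3. Every model has unipotent monodromy for every $\tau\in\mathbb H$.*

Apply Proposition 4.1 to the model, and let $c$, $B(w)$, $W$ now refer to its dual. Each $a_i(h)/a_i(0)$ has the form $\mathbf e(\gamma h)$ with $\gamma\in\mathbb Q$. So the $b_i$ are roots of unity.

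The affine space $W_1=\{\theta\in W:\theta_0=1\}$ is defined over $\mathbb Q$. It contains $c$, and hence also the real point $\ell(c)$ obtained by applying $\ell$ to each coordinate. Every rational point $c'\in W_1$ close to $\ell(c)$ satisfies $0<c_1'<\dots<c_s'=1$. By Corollary 4.3, $B(w)[\tau c']$ is then a model. After inserting identity factors, it belongs to some $\mathcal X_{m,r}$.

Fix $w\in\Omega$ with $-w\in\mathbb H$. By Step 2, $B(w)[-wc']$ has unipotent monodromy for all these $c'$. The traces of words in $Q$ are meromorphic in $c'\in W_1$ and in the arguments of $Q$. Our points $c'$ are dense in an open subset of the real points of $W_1$. So the trace identities hold on all of $W_1$, and in particular at $c'=c$.

By Proposition 4.1(4), the given model has unipotent monodromy at $\tau=1/w$. These values form an open subset of $\mathbb H$, and analytic continuation gives all $\tau$.

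*Step 4. The general case.*

By Proposition 1.2 we may take $A(q,0)$ and $A(q,\infty)$ to be unipotent. Let $\xi$ be a root of unity of large order $d$. At $q=\xi$ the coefficients of $A^{\pm1}$ are regular, and their poles in $x$ are finite, non-zero and unramified. Thus
$$A_d(\xi\mathbf e(h/d),x)\tag{5.1}$$
is a germ. It is nilpotent, because for $h=M/n$ its $n$-th iterate is a power of a curvature of $A$, at a root of unity whose order tends to infinity with $n$.

Choose $h=1/w\in\mathbb H$, with $w\in\Omega$, such that $q_0=\xi\mathbf e(h/d)$ is transcendental over $k$. Choose also a rational point $c'\in W_1$. By Corollary 4.3, the family
$$B(w)[\,w(c'-c)+\tau c'\,],\qquad\tau\in\mathbb C,$$
is a model, once the constants $\mathbf e(w(c_j'-c_j))$ are absorbed into the $B_j$. Its member at $\tau=-w$ is the dual system. By Step 3 and Proposition 4.1(4), the system (5.1) has unipotent monodromy.

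The systems $A(q_0,x)$ and $A_d(q_0,x)$ have the same $F_0,F_\infty$ and proportional $N_\bullet$. By Lemma 2.2, $A(q_0,x)$ has a non-zero solution in $\mathbb C(x)^\nu$. Since $q\mapsto q_0$ embeds $K$ in $\mathbb C$, the module $\mathcal M$ has a non-zero horizontal vector. We conclude by induction on the rank. ∎

## 6. Sets of positive density

*Proof of Theorem 3.* We may assume that $U$ is infinite and that $A$ is as in Proposition 1.2. Fix $d\in U$ so large that (5.1) is a germ for every primitive $d$-th root of unity $\xi$.

For each $n$ there are integers $a$ prime to $n$ and $b$ prime to $d$ such that
$$0<M:=ad-bn\le2d.$$
Indeed, write $n=gn'$ and $d=gd'$ with $g=\gcd(n,d)$. Solve $ad'-bn'=2$ if $n'd'$ is odd, and $ad'-bn'=1$ otherwise. The general solution is $(a+ln',b+ld')$. The coprimality conditions exclude at most two residues of $l$ modulo each odd prime dividing $nd$, and at most one residue modulo $2$. So they can all be met.

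We may take $0\le b<d$. A common prime factor of $a$ and $n$ must divide $M$. Hence the same pair $(b,M)$ serves for the whole residue class of $n$ modulo $d\cdot(2d)!$. We work in one such class.

The primitive $n$-th root of unity $\zeta=\mathbf e(a/n)$ equals $\xi\mathbf e(h/d)$, with $\xi=\mathbf e(b/d)$ and $h=M/n$. If $A_{dn}(\zeta,x)=A_n(\zeta,x)^d$ is unipotent, the characteristic polynomial of $A_n(\zeta,x)$ does not depend on $x$. So a large $n$ belongs to $U$ if and only if both $A_n(\zeta,0)$ and $A_{dn}(\zeta,x)$ are unipotent.

The first condition is periodic, by Proposition 1.2. By Proposition 4.1(3) and (4.5), the second is a finite set of equations $\sum_\lambda g_\lambda(n/M)\beta_\lambda^n=0$. Choose $m$ to be a multiple of the two moduli obtained so far, and of the order of every root of unity among the ratios $\beta_\lambda/\beta_{\lambda'}$. On a residue class modulo $m$, group the terms according to the value of $\beta_\lambda^m$. By Lemma 3.1, each equation then holds either identically or on a set of density zero. ∎

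*Proof of the first assertion of Theorem 2.* Let $m$ be as in Theorem 3. By hypothesis, for each $g\mid m$, the set $U$ contains all large members of some residue class modulo $m$ inside $D(m,g)$. Any two residue classes in $D(m,g)$ differ by multiplication by a unit modulo $m$. By Dirichlet's theorem, for every $d$ there are thus infinitely many primes $p$ with $dp\in U$. By Lemma 1.3, $U$ is cofinite, and Theorem 5.1 applies. ∎

## 7. Cyclotomic singularities

**Proposition 7.1.** *If $\mathcal M$ has cyclotomic singularities and $U$ meets every divisibility class, then $\mathcal M$ is unipotent.*

*Proof.* By Proposition 1.2 we may write $A^{\pm1}=R^\pm/f$. Here $f$ is a product of factors $1-q^jx^m$, and the $R^\pm$ are polynomials in $x$ over $K$ of degree at most $\deg f$.

*Step 0. Reduction to $k=\mathbb Q$.* Specialize the $t_i$ to rational numbers outside a suitable hypersurface. This preserves the hypotheses. Suppose that every such specialization is unipotent. By Lemma 1.3, its curvatures are then unipotent wherever it has invertible reduction. For a fixed large order $d$, this applies to a Zariski dense set of specializations, so $d\in U$. Theorem 5.1 then concludes. We therefore assume that $k=\mathbb Q$.

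Let $\zeta$ have large order $n$. The trace of $\wedge^jA_n(\zeta,x)$ is invariant under $x\mapsto\zeta x$. With $X=x^n$ we may thus write
$$\operatorname{tr}\wedge^jA_n(\zeta,x)=\frac{T_j(X)}{f_\zeta(X)^j},\qquad f_\zeta(X)=\prod_{i=0}^{n-1}f(\zeta,\zeta^ix).$$
The degrees of $T_j$ and $f_\zeta$ in $X$ are bounded. The roots of $f_\zeta$ are roots of unity, and $f_\zeta(0)=1$.

*Step 1. The coefficients of the $T_j$ are bounded independently of $\zeta$.* We use the persistence of a spectral gap, through the standard cone criterion. Let $\|T_j\|$ be the largest modulus of a coefficient.

Choose $R\in[2,3]$ at a fixed positive distance from the moduli of the zeros of the non-zero $T_j$. On $|X|=R$ we then have $|T_j/f_\zeta^j|\asymp\|T_j\|$, uniformly in $\zeta$. Also $T_0=1$ and $\|T_\nu\|\asymp1$, since $T_\nu(0)$ and the roots of $T_\nu$ are roots of unity.

Suppose that some $\|T_j\|$ is very large. Then the upper convex hull of the points $(j,\log\|T_j\|)$ has a vertex $0<j<\nu$ with a large change of slope. By Rouché's theorem there is $\rho>0$ such that, everywhere on the circle $|x|^n=R$, the matrix $A_n(\zeta,x)$ has $j$ eigenvalues of modulus $>\rho$ and $\nu-j$ of modulus $<\rho$.

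So $\wedge^jA_n(\zeta,x)$ has a simple dominant eigenvalue. Its eigenline and the complementary invariant hyperplane vary continuously with $x$. Let $\mathcal K(x)$ be the closed ball in projective space formed by the vectors whose component in the hyperplane is no longer than their component on the line. Some power $\wedge^jA_{nl}(\zeta,x)$ maps $\mathcal K(x)$ into its interior, for all $x$ on the circle. By compactness, $\wedge^jA_{nl}(\zeta',x)$ maps $\mathcal K(x)$ into the interior of $\mathcal K(\zeta'^{nl}x)$ for all roots of unity $\zeta'$ near $\zeta$.

The primitive $n'$-th roots of unity become dense in the unit circle as $n'\to\infty$. So we may take $\zeta'$ of order $n'\in U$. Then the unipotent matrix $\wedge^jA_{nln'}(\zeta',x)$ maps the ball $\mathcal K(x)$ into its interior, and therefore has an attracting fixed point. This is impossible, because its differential at a fixed point is unipotent.

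*Step 2. Integrality.* Let $\Lambda=\mathbb Z[q^{\pm1}]$, and choose $0\neq D\in\Lambda$ such that the $DR^\pm$ have entries in $\Lambda[x]$. Let $\pi$ be an irreducible factor of $D$ that is not a cyclotomic polynomial $\Phi_d$.

Infinitely many maximal ideals $\mathfrak m\subset\Lambda$ contain both $\pi$ and some $\Phi_n$ with $n\in U$. If $\pi$ is a prime number, this is because infinitely many elements of $U$ are prime to it. Otherwise it follows from the primitive divisor theorem [Sch74]: for all large $n$, a non-zero algebraic number that is not a root of unity has order exactly $n$ modulo some prime ideal.

Write the non-zero coefficients of the equation of a cyclic vector as $a_i=\pi^{k_i}u_i$, with $u_i$ a unit at $\pi$. For almost all these $\mathfrak m$, the $u_i$ are units at $\mathfrak m\Lambda[x]$. Apply Lemma 1.1 at a root of $\Phi_n$, with the Gauss norm defined by $\mathfrak m$. We get $k_i\ge0$ and $k_\nu=0$. So $\mathcal M$ has a stable lattice $M_\pi$ over $\Lambda[x]_{(\pi)}$.

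Now let $\mathfrak m$ be any maximal ideal that contains no cyclotomic factor of $D$. The local ring $\mathcal O=\Lambda[x]_{\mathfrak m\Lambda[x]}$ is regular of dimension two, and $f$ is a unit in it. The intersection of $\mathcal O[1/D]^\nu$ with the $M_\pi$, for the factors $\pi\in\mathfrak m$, is reflexive and hence free. So a change of basis in $\mathrm{GL}_\nu(\mathcal O[1/D])$ puts $A$ in $\mathrm{GL}_\nu(\mathcal O)$.

The polynomials $\Phi_n$ and $\Phi_d$ lie in a common maximal ideal only if $n/d$ is an integral power of a prime. Call $n$ *good* if it has so many distinct prime factors that this cannot happen for any $\Phi_d\mid D$. For good $n$, we conclude that the $T_j$ have coefficients in $\mathbb Z[\zeta]$.

*Step 3. A congruence.* Let $n\in U$ be good, let $p\nmid n$ be a prime, and let $\zeta$ have order $np$. We adapt the classical congruence $\operatorname{tr}G^p\equiv(\operatorname{tr}G)^p$ to show that
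$$T_j\equiv\tbinom\nu jf_\zeta^{\,j}\pmod p.\tag{7.1}$$
Work in the Gauss valuation ring of a prime $\mathfrak p\mid p$ of $\mathbb Z[\zeta]$, in the basis given by Step 2. Put $G=\wedge^jA_n(\zeta,x)$. Let $\gamma$ be the automorphism $x\mapsto\zeta^nx$, of order $p$, and let $\mathrm N$ denote the product of the $\gamma$-conjugates.

The sum of the $\gamma$-conjugates of an integral element is divisible by $p$, as one sees by using a $\gamma$-invariant denominator. Expand the trace of $\wedge^jA_{np}=\gamma^{p-1}(G)\cdots\gamma(G)G$ and group the terms under cyclic rotation of the indices. This gives
$$\operatorname{tr}\wedge^jA_{np}\equiv\sum_i\mathrm N(G_{ii})\equiv\mathrm N(\operatorname{tr}G)\pmod p,$$
where $\mathrm N$ is additive modulo $p$ for the same reason.

Since $n\in U$, we have $\operatorname{tr}G=\binom\nu j+g$ with $g\equiv0\pmod{\mathfrak p}$. The ramification index of $\mathfrak p$ is $p-1$, so $\mathrm N(g)\equiv0\pmod p$. This proves (7.1).

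*Step 4. Conclusion.* The coefficients of $(T_j-\binom\nu jf_\zeta^j)/p$ are algebraic integers. By Step 1, all their conjugates have modulus $<1$ once $p$ exceeds a constant $p_0$ independent of $n$. They then vanish, so $np\in U$.

Iterating, we find that $nl\in U$ for every squarefree $l$ prime to $n\cdot p_0!$. Every class $D(m,g)$ contains a smaller divisibility class consisting of good integers, and hence contains a good $n\in U$. The integers $nl$ as above with $l$ prime to $m$ have positive density and lie in $D(m,g)$. The first assertion of Theorem 2 now applies. ∎

## 8. Trivial modules

**Proposition 8.1.** *If $\mathcal M$ is unipotent and $Z$ meets every divisibility class, then $\mathcal M$ is trivial.*

*Proof.* A non-trivial unipotent module has a non-split subquotient of rank two. So it is enough to solve $y(qx)-y(x)=g(x)$ in $\overline K(x)$, given that $\sum_{i<n}g(\zeta^ix)$ vanishes at $q=\zeta$ whenever $\zeta$ has large order $n\in Z$.

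Put $\partial=x\,d/dx$. Modulo differences $y(qx)-y(x)$ we may write
$$g=\gamma_0+\sum_{a,l}\gamma_{a,l}\,\partial^l(1-x/a)^{-1},$$
where the $a\in\overline K^*$ are distinct modulo $q^{\mathbb Z}$. The hypothesis says that $\gamma_0+\sum\gamma_{a,l}\partial^l(1-x^n/a^n)^{-1}$ vanishes at all places of order $n$. By the theorem of Ihara, Serre and Tate, for large $n$ two values $a^n$ and $a'^n$ can coincide at such a place only if $a/a'\in\mu_\infty q^{\mathbb Q}$.

Fix $l$ and one coset of $\mu_\infty q^{\mathbb Q}$. Write its points as $a=a_0\mathbf e(u/m)q^{v/m}$, and regard the coefficients $\gamma_{a,l}$ as a function $\gamma$ on $(\mathbb Z/m)^2$. Consider a place where $q^{1/m}=\mathbf e(b/mn)$, with $\gcd(b,n)=1$. There $(a/a_0)^n=\mathbf e((un+vb)/m)$. So at this place $\gamma$ sums to zero on each fibre of $(u,v)\mapsto un+vb$, and its Fourier transform vanishes at all multiples of $(n,b)$.

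Every element of $(\mathbb Z/m)^2$ is a multiple of a primitive vector $(n_0,b_0)$. Infinitely many $n\in Z$ are congruent to $jn_0$ for some unit $j$ modulo $m$. For each of them we can choose $b\equiv jb_0$ prime to $n$. Thus every Fourier coefficient of $\gamma$ vanishes at infinitely many places, and $\gamma=0$. It follows that $\gamma_0=0$ as well. ∎

Since $Z\subset U$, this completes the proof of Theorem 2. Propositions 7.1 and 8.1 show that (1) implies (2) and (3) in Theorem 4. The converse implications follow from Example 9.1.

## 9. Examples

**Example 9.1 (no divisibility class can be omitted).** Let $g\mid m$ and $K=\mathbb Q(\mathbf e(1/m),q^{1/m})$. Consider the integers $\epsilon(u,v)=\sum_{j\in(\mathbb Z/m)^*}\mathbf e(j(gu+v)/m)$ and the rank one system
$$A(x)=\prod_{0\le u,v<m}\big(1-\mathbf e(u/m)q^{v/m}x\big)^{\epsilon(u,v)}.$$
It is not trivial, because $\epsilon\ne0$ and the factors vanish on distinct $q$-orbits. At $q^{1/m}=\mathbf e(b/mn)$ its curvature is $\prod(1-\mathbf e((un+vb)/m)x^n)^{\epsilon(u,v)}$.

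The Fourier transform of $\epsilon$ is supported on the unit multiples of $(g,1)$. Such a vector is a multiple of $(n,b)$ only if $\gcd(n,m)=g$. Hence the curvature is $1$ for every $n\notin D(m,g)$. Restriction of scalars gives an example over $\mathbb Q(q)$.

**Example 9.2 (curvatures need not be Zariski dense).** Let $a=(1+x)/(1-x)$ and $b=(1-qx^2)/(1-x^2)$. The curvature of $a$ is $1$ for even $n$, and that of $b$ is $1$ for odd $n$. The system $\operatorname{diag}(a,b)$ has Galois group $\mathbb G_m^2$, but its curvatures lie in the union of the two coordinate subgroups.

Moreover, $\operatorname{diag}(a,b)$ and $\operatorname{diag}(1,ab)$ are semisimple and not isomorphic, although their curvatures have the same characteristic polynomials. So Theorem 1 does not extend to a comparison of two arbitrary systems.

**Example 9.3 (a $q$-deformation of the Legendre equation).** Let $\sigma y(x)=y(qx)$ and consider
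$$(1-\sigma)^2y=x^2(1-q\sigma)^2y.$$
Its Laurent series solutions are the multiples of
$$\sum_{l\ge0}x^{2l}\prod_{i=1}^l\Big(\frac{1-q^{2i-1}}{1-q^{2i}}\Big)^2 .$$
This series is not rational, because its coefficients have poles at infinitely many values of $q$. So the module is not unipotent.

At a root of unity of odd order $n\ge3$, the terms with $l\le(n-1)/2$ form a polynomial solution. The determinant of the system is $(1-x^2)/(1-q^2x^2)$, which has curvature $1$. Hence the curvature is unipotent for every odd $n\ge 3$. Theorem 1 therefore fails if only prime orders are used.

**Example 9.4 (positive characteristic).** Over $\mathbb F_p(q)$ let $A=(1-qx^p)/(1-x^p)$. Every root of unity has order prime to $p$, so every curvature is $1$. The system is not trivial, since its zero $q^{-1/p}$ and its pole $1$ lie on different $q$-orbits. Characteristic zero is thus necessary in our theorems. The example shows that it is also needed in [DVH, Theorem 4.2], which is stated in arbitrary characteristic.
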